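\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[a4paper, margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shW}{\mathcal{W}}
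\newcommand{\shZ}{\mathcal{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\dQuot}{\mathbf{Quot}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Quot formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the Quot formula, the semiorthogonal decomposition proposed by Jiang for the Quot scheme of rank $d$ locally free quotients of a sheaf of homological dimension $\le 1$. The proof works for every $d$, every rank and every characteristic. It uses no Schur functors, no Borel--Bott--Weil theorem and no Lascoux-type resolutions: the only cohomology computed is that of line bundles on projective spaces. We also recover Jiang's $\Quot_2$-formula with its original vector bundle kernels.
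\end{abstract}

\maketitle

\section{Introduction}

In \cite{J21}, Jiang conjectured a description of the derived categories of Quot schemes of locally free quotients and established it in several cases, notably for quotients of rank two. The conjecture has since been proved in increasing generality \cite{Tod2, J23, JZ}. This paper does two things:
\begin{enumerate}[leftmargin=*]
\item It reproves the whole conjecture from three elementary lemmas on exterior powers;
\item It deduces the rank two theorem of \cite{J21}, with the same functors and the same orthogonality relations.
\end{enumerate}

\subsection{The Quot formula}
Let $X$ be a quasi-compact, quasi-separated scheme. Let $\sG$ be an $\sO_X$-module which locally has a resolution $0\to\sO_X^m\to\sO_X^n\to\sG\to0$, with $\delta=n-m\ge 0$ constant, and put $\sK=\mathscr{E}xt^1(\sG,\sO_X)$. Write $\Quot_{X,d}(\sG)$ for the scheme of rank $d$ locally free quotients of $\sG$. The symbol $\D$ denotes any one of $\Perf$ (perfect complexes), $\Db$ (bounded pseudo-coherent complexes) and $\Dqc$ (all quasi-coherent complexes).

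\begin{theoremstar}[Quot formula; Thm.~\ref{thm:main} and Cor.~\ref{cor:classical}]
Let $d\ge0$, and assume the Tor-independence condition of \cite{J21} (see \S\ref{sec:Tor}). Then there is an $X$-linear semiorthogonal decomposition with admissible components
$$\D(\Quot_{X,d}(\sG))=\Big\langle \tbinom{\delta}{i}\text{ copies of }\D(\Quot_{X,d-i}(\sK))\Big\rangle_{0\le i\le\min\{d,\delta\}}.$$
Each component is embedded by a Fourier--Mukai functor whose kernel is a perfect complex on $\Quot_{X,d-i}(\sK)\times_X\Quot_{X,d}(\sG)$.
\end{theoremstar}

As in \cite{J21}, the display only counts the components; their order is given in Thm.~\ref{thm:main}. The statement is \cite[Conj.~A.5]{J21}, which is proved there in characteristic zero when $d\le2$, $\delta\le3$ or $n-d\le2$. In those cases \cite{J21} uses vector bundles as kernels, and these generally differ from the kernels of Thm.~\ref{thm:main}. For the $\Quot_2$-formula \cite[Thm.~6.19]{J21}, the version with the original kernels is Thm.~\ref{thm:Quot2}.

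\subsection{Local situation and Pascal's rule}
Over the space of all linear maps $W\to V$, where $W$ and $V$ have ranks $m$ and $n$, the Quot scheme of $\sG$ is
$$Y_\ell=\{W\to L\subset V\},\qquad \rank L=\ell=n-d.$$
Let $\shW_{\ell,c}\subset\Dqc(Y_\ell)$ be generated by the tensor products of $c$ exterior powers of $L^\vee$. We show:
\begin{enumerate}[leftmargin=*]
\item If $\ell+c=n$, then $\shW_{\ell,c}$ is the whole category;
\item If $\ell+c=m$, then $\shW_{\ell,c}$ is equivalent to $\Dqc(\Quot_c(\sK))$;
\item If $m<\ell+c\le n$, then $\shW_{\ell,c}$ decomposes into a copy of $\shW_{\ell-1,c}$ and a copy of $\shW_{\ell,c-1}$.
\end{enumerate}
The last statement is Pascal's rule, and applying it $\delta$ times produces the binomial coefficients.

The simplification comes from never decomposing these tensor products, and from computing their direct images only modulo the smaller category. Then (1) is the Koszul resolution of the diagonal, and (2) reduces to the direct images of small multiples of the exceptional divisor of a blowup. Statement (3), where a Lascoux-type or staircase complex would otherwise enter, follows from one short exact sequence by induction on the number of factors (Lem.~\ref{lem:hyperplanes}). All of this takes place on smooth schemes over $\ZZ$. Derived schemes serve only to base change the result to $X$.

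\subsection{Related works}
The case $d=1$ is the projectivization formula of Jiang and Leung \cite{JL}. There are three earlier proofs for general $d$.

Toda \cite{Tod2} treats $\Db$ over smooth quasi-projective complex varieties. He passes to matrix factorizations by Koszul duality, and decomposes window categories by categorified Hall products \cite{Tod1}, building on \cite{DS, BCF+}. Jiang \cite{J23} treats any base over $\QQ$, using Lascoux-type complexes together with the derived Schur functors and derived Borel--Weil--Bott theorem of \cite{J22}. Jiang and Zong \cite{JZ} treat arbitrary bases. They derive categorical Clifford relations from a common derived blowup of two convolution spaces, and then identify the vacuum category. Thus the statement of Thm.~\ref{thm:main} is not new, even in positive characteristic.

The closest of these to the present paper is \cite{J23}. Our outline, which builds the decomposition from the flip functor and flag correspondences by shrinking a box of Young diagrams, follows \cite{Tod1, J23}; see also \cite{Hsu} for flag functors. The reduction to the universal situation, and the method of testing on generators formalized in Lem.~\ref{lem:criterion}, come from \cite{J21}. Tensor products of exterior powers were used as characteristic-free generators by Buchweitz, Leuschke and Van den Bergh \cite{BLV1}, who also proved the embedding for Grassmannian flips \cite{BLV2}. The proof of Lem.~\ref{lem:generators} is a form of Kapranov's argument \cite{Kap}. The contribution of this paper is that Lems.~\ref{lem:blowups} and~\ref{lem:hyperplanes} have elementary proofs and suffice for the whole formula. No decomposition or embedding theorem from the works above is used, not even Kapranov's, which is the case $m=0$.

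\subsection{Organization of the paper}
\S\ref{sec:prelim} defines the spaces and functors. \S\ref{sec:local} proves the formula in the universal situation and contains the substance of the argument. \S\ref{sec:global} passes to a general base. The final subsection, \S\ref{sec:Quot2}, concerns the kernels for $d=2$ and is not needed for the Quot formula.

\section{Quot schemes and correspondences}\label{sec:prelim}

\noindent\textbf{Notations.} All functors are derived, and pullbacks of vector bundles are often left implicit. A semiorthogonal decomposition $\langle\shA,\shB\rangle$ has $\Hom(\shB,\shA)=0$. The left and right adjoints of a functor $\Theta$ are $\Theta^L$ and $\Theta^R$. The \emph{span} of a collection of objects of $\Dqc$ is the smallest triangulated subcategory that contains them and is closed under direct sums. On a quasi-compact, quasi-separated (derived) scheme perfect complexes are compact, so a set of them spans $\Dqc$ as soon as its right orthogonal is zero \cite[Thm.~2.1]{Nee}.

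\subsection{Derived Quot schemes}
A \emph{two-term complex} of rank $\rho$ on a derived scheme $X$ is a complex $E$ which is locally of the form $[W\to V]$, with $W,V$ vector bundles in degrees $-1,0$ and $\rank V-\rank W=\rho$. Let $\dQuot_d(E)$ classify the maps $E\to Q$ to a vector bundle of rank $d$ that are surjective on $\mathcal{H}^0$ (see \cite[\S4]{J22}). It is empty for $d<0$. We put $\sO(1)=\det Q$.

If $E=[W\to V]$, such a map is a quotient $V\to Q$ together with a null-homotopy of $W\to Q$. So $\dQuot_d(E)$ is locally the derived zero locus of a section of $W^\vee\otimes Q$ on a Grassmannian bundle. Its formation commutes with base change, and its classical truncation is $\Quot_d(\mathcal{H}^0E)$. For $\rho\ge1$, the Koszul complex of this section shows that $\pi\colon\dQuot_1(E)\to X$ satisfies
\begin{equation}\label{eq:proj}
\pi_*\sO=\sO,\qquad \pi_*\sO(-t)=0\quad\text{for }0<t<\rho.
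\end{equation}

\subsection{Correspondences}
From now on $X$ is a quasi-compact, quasi-separated scheme and $E$ is a two-term complex of rank $\delta\ge0$ on it. Put
$$\shZ_+^d=\dQuot_d(E),\qquad \shZ_-^e=\dQuot_e(E^\vee[1]),$$
with universal quotients $Q$ and $K^\vee$. On $\shZ_-^e$, dualizing the quotient map gives $K[1]\to E$. Its cone $E'$ is locally $[W/K\to V]$, a two-term complex of rank $\delta+e$. Let $\widehat\shZ^{d,e}=\dQuot_d(E')$, formed over $\shZ_-^e$. Let $\shF^d$ classify the chains of quotients $E\to Q_{d+1}\to Q_d$ of the indicated ranks. The forgetful maps give correspondences
\begin{equation}\label{eq:corr}
\shZ_-^e\xleftarrow{\ r_-\ }\widehat\shZ^{d,e}\xrightarrow{\ r_+\ }\shZ_+^d,
\qquad\qquad
\shZ_+^{d+1}\xleftarrow{\ q\ }\shF^d\xrightarrow{\ p\ }\shZ_+^d .
\end{equation}
We use three functors, omitting their indices:
\begin{align*}
\Phi&=r_{+*}r_-^*\colon\D(\shZ_-^e)\to\D(\shZ_+^{e+\delta}),\\
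\Psi&=p_*q^*\colon\D(\shZ_+^{d+1})\to\D(\shZ_+^d),\\
\T&=(-)\otimes\sO(1)\colon\D(\shZ_+^d)\to\D(\shZ_+^d).
\end{align*}
Fix $d \geq 0$. A word $w=w_1\cdots w_\delta$ in the letters $\Psi$ and $\T$, in which $\T$ occurs $i$ times, defines
\begin{equation}\label{eq:words}
\Phi_w=w_1\circ\cdots\circ w_\delta\circ\Phi\colon\ \D(\shZ_-^{d-i})\longrightarrow\D(\shZ_+^d).
\end{equation}
There are $\binom{\delta}{i}$ such words, and the source is zero if $i>d$. We order the $2^\delta$ words lexicographically, with $\Psi<\T$.

\subsection{The universal situation}\label{sec:universal}
Let $\kk$ be $\ZZ$ or $\QQ$; the second choice is needed only in \S\ref{sec:Quot2}. In the \emph{universal situation}, $W$ and $V$ are free $\kk$-modules of ranks $m$ and $n=m+\delta$, the base is the affine space $H=\Hom(W,V)$, and $E$ is given by the tautological map. The sections defining the spaces above are then linear surjections of vector bundles over flag varieties. Hence these spaces are classical and smooth over $\kk$. With $L=\ker(V\to Q)$ and $M=W/K$, they are
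\begin{align*}
\shZ_+^d&=\{W\to L\subset V\}, & \shZ_-^e&=\{W\twoheadrightarrow M\to V\},\\
\shF^d&=\{W\to L'\subset L\subset V\}, & \widehat\shZ^{d,e}&=\{W\twoheadrightarrow M\to L\subset V\},
\end{align*}
where $L$, $L'$ and $M$ have ranks $n-d$, $n-d-1$ and $m-e$. Locally on $X$, the diagrams \eqref{eq:corr} are derived base changes of these along a map $X\to H$. In particular their arrows are proper and quasi-smooth.

\subsection{Adjoints}\label{sec:adjoints}
We use Grothendieck duality in the following standard form \cite[Ch.~6]{SAG}, \cite{Toe}. A proper quasi-smooth morphism $f$ of quasi-compact, quasi-separated derived schemes has an invertible dualizing complex $\omega_f$, and there are adjunctions
$$f_!=f_*(-\otimes\omega_f)\ \dashv\ f^*\ \dashv\ f_*\ \dashv\ f^!=f^*(-)\otimes\omega_f .$$
These functors preserve direct sums, $\Perf$ and $\Db$. They satisfy the projection formula and commute with derived base change, compatibly with units and counits. For $A$ perfect, $f_!A=(f_*A^\vee)^\vee$.

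\section{Local geometry}\label{sec:local}

This section takes place in the universal situation. Write $Y_\ell=\shZ_+^{n-\ell}$, so that $\rank L=\ell$ and $\sO(1)\simeq\det L^\vee$ on $Y_\ell$. For a vector bundle $A$ and $a=(a_1,\dots,a_c)\in\NN^c$, where $\NN=\{0,1,\dots\}$, put
$$\ext{a}A=\ext{a_1}A\otimes\cdots\otimes\ext{a_c}A,$$
which is $\sO$ when $c=0$. Let $\shW_{\ell,c}\subset\Dqc(Y_\ell)$ be the span of the $\ext{a}L^\vee$ with $a\in\NN^c$. It is zero if $\ell<0$ or $c<0$. The subcategory
$$\shN_{\ell,c}:=\T\,\shW_{\ell,c-1}\subset\shW_{\ell,c}$$
is the span of those $\ext{a}L^\vee$ for which some $a_s\ge\ell$. Note that $\ext{s}L^\vee\otimes\shN_{\ell,c-1}\subset\shN_{\ell,c}$ for every $s\in\NN$.

\subsection{The key lemmas}

\begin{lemma}[Generators]\label{lem:generators}
For $0\le\ell\le n$ we have $\shW_{\ell,n-\ell}=\Dqc(Y_\ell)$. Likewise, the bundles $\ext{a}M^\vee$ with $a\in\NN^e$ span $\Dqc(\shZ_-^e)$.
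\end{lemma}

\begin{proof}
The projection from $Y_\ell$ to the Grassmannian $G=\{L\subset V\}$ is affine, so pushforward along it is conservative. It therefore suffices to show that $F\in\Dqc(G)$ vanishes if $\mathrm{R}\Gamma(F\otimes\ext{a}L)=0$ for all $a\in\NN^{n-\ell}$. Let $U\subset G$ be an open subset on which $Q$ is trivial. The graph of $U\to G$ is the zero locus of a regular section of $L^\vee\boxtimes Q\simeq(L^\vee)^{\oplus(n-\ell)}$ on $G\times U$. The terms of its Koszul resolution are direct sums of the bundles $\ext{a}L$. Tensoring with $F$ and pushing forward to $U$ gives $F|_U=0$.

This argument does not use $m\le n$. Applied to $\shZ_-^e=\{V^\vee\to M^\vee\subset W^\vee\}$, it shows that the $\ext{a}M$ with $a\in\NN^e$ span. Since $\ext{s}M^\vee\simeq\ext{m-e-s}M\otimes\det M^\vee$, the $\ext{a}M^\vee$ are the same collection twisted by one line bundle.
\end{proof}

\begin{lemma}[Blowups]\label{lem:blowups}
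Let $M=\kk^\ell$ with $\ell\le n$, and let $r\colon Y=\{M\to L\subset V\}\to\Hom(M,V)$ be the projection, where $\rank L=\ell$. If $a\in\NN^c$ and $c\le n-\ell$, then the natural map $\ext{a}M\otimes\sO\to r_*\ext{a}L$ is an isomorphism.
\end{lemma}

\begin{proof}
A point of $X_0=\Hom(M,V)$ is a tuple of vectors $v_1,\dots,v_\ell$. Let $X_s\to X_0$ classify the flags $0=L_0\subset L_1\subset\dots\subset L_s\subset V$ with $\rank L_t=t$ and $v_t\in L_t$ for $1\le t\le s$. Then $X_s\to X_{s-1}$ is the blowup of the smooth locus $\{v_s\in L_{s-1}\}$, of codimension $n-s+1$. If $D_s$ is its exceptional divisor, then $L_s/L_{s-1}=\sO(D_s)$, with canonical section $v_s$.

This blowup sends $\sO$ to $\sO$. It kills $\sO(tD_s)|_{D_s}$ for $1\le t\le n-s$, because this bundle is $\sO(-t)$ on the fibers $\PP^{n-s}$. By the projection formula, the composite $f\colon X_\ell\to X_0$ therefore satisfies
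\begin{equation}\label{eq:tower}
\sO\xrightarrow{\ \sim\ }f_*\sO(t_1D_1+\dots+t_\ell D_\ell)\qquad\text{whenever }0\le t_s\le n-\ell\text{ for all }s .
\end{equation}

We have $f=r\circ g$, where $g\colon X_\ell\to Y$ remembers $L=L_\ell$. Over an open subset of the Grassmannian on which $L$ is trivial, $g$ is the product of that subset with the map $f$ for $V=\kk^\ell$. Thus $g_*\sO=\sO$, and $r_*\ext{a}L=f_*\ext{a}L_\ell$.

On $X_\ell$ the map $M\to L_\ell$ is upper triangular for the two flags. So $\ext{a}M\to\ext{a}L_\ell$ respects filtrations with line bundle quotients, and the graded maps are canonical sections $\sO\to\sO(\sum t_sD_s)$. Each exterior power uses a given index $s$ at most once, so $0\le t_s\le c$. Now apply \eqref{eq:tower}.
\end{proof}

\begin{lemma}[Hyperplanes]\label{lem:hyperplanes}
Let $1\le\ell\le n$, let $\pi\colon P\to Y_\ell$ be the $\PP^{\ell-1}$-bundle of hyperplanes $L'\subset L$, and put $N=L/L'$. For every $c\ge0$ and $a\in\NN^c$:
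\begin{enumerate}[leftmargin=*]
\item the cone of $\ext{a}L^\vee\to\pi_*\ext{a}L'^\vee$ lies in $\shN_{\ell,c}$;
\item $\pi_*(\ext{a}L'^\vee\otimes N^{-t})\in\shN_{\ell,c}$ for $1\le t\le\ell+c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c$. For $c=0$ the claims are $\pi_*\sO=\sO$ and $\pi_*N^{-t}=0$ for $0<t<\ell$. Let $c\ge1$, fix $b\in\NN^{c-1}$, and put
$$C(s,t)=\pi_*\big(\ext{s}L'^\vee\otimes\ext{b}L'^\vee\otimes N^{-t}\big).$$
This is zero unless $0\le s\le\ell-1$. The exact sequence
$$0\to\ext{s-1}L'^\vee\otimes N^{-1}\to\ext{s}L^\vee\to\ext{s}L'^\vee\to0$$
gives exact triangles
\begin{equation}\label{eq:triangle}
C(s-1,t+1)\longrightarrow\ext{s}L^\vee\otimes C(0,t)\longrightarrow C(s,t).
\end{equation}
By induction the middle term lies in $\shN_{\ell,c}$ for $1\le t\le\ell+c-2$. Hence, within the strip $1\le t\le\ell+c-1$, whether $C(s,t)$ lies in $\shN_{\ell,c}$ depends only on $u=s+t$.

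Take $(s,t)$ in the strip with $0\le s\le\ell-1$. If $u<\ell$, then $(-1,u+1)$ is in the strip and $C(-1,u+1)=0$. If $u\ge\ell$, then $(\ell-1,u-\ell+1)$ is in the strip. Since $\det L'^\vee\otimes N^{-1}=\det L^\vee$, we have
$$C(\ell-1,u-\ell+1)\simeq\T\,C(0,u-\ell).$$
Here $0\le u-\ell\le\ell+c-2$, so $C(0,u-\ell)\in\shW_{\ell,c-1}$ by (1) or (2) for $c-1$. This proves (2).

The map in (1) for $a=(s,b)$ is the composite
$$\ext{s}L^\vee\otimes\ext{b}L^\vee\longrightarrow\ext{s}L^\vee\otimes C(0,0)\longrightarrow C(s,0).$$
The cone of the first arrow lies in $\shN_{\ell,c}$ by induction. By \eqref{eq:triangle} the cone of the second is $C(s-1,1)[1]$, which lies in $\shN_{\ell,c}$ by (2).
\end{proof}

\subsection{The flip and Pascal's rule}
Both will follow from one formal observation.

\begin{lemma}\label{lem:criterion}
Let $Y'\xleftarrow{q}Z\xrightarrow{p}Y$ be proper morphisms of smooth quasi-projective $\kk$-schemes, and put $\Theta=p_*q^*$. Let $\varphi_a\colon p^*A_a\to q^*B_a$ be a family of maps, with $A_a$ and $B_a$ vector bundles. Let $\shA$ be the span of the $A_a$, let $\shB$ be the span of the $B_a$, and let $\shN$ be the span of those $A_a$ with $B_a=0$. Assume that for each $a$:
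\begin{enumerate}[label=(\roman*),leftmargin=*]
\item the induced map $B_a^\vee\to q_*p^*A_a^\vee$ is an isomorphism;
\item the cone of the induced map $A_a\to p_*q^*B_a$ lies in $\shN$.
\end{enumerate}
Then $\Theta$ is fully faithful on $\shB$, and $\shA=\langle\Theta\shB,\shN\rangle$.
\end{lemma}

\begin{proof}
We have $\Theta^L=q_!p^*$. The map $\Theta^LA_a\to B_a$ adjoint to $\varphi_a$ is dual to the map in (i), so it is an isomorphism. Therefore $\Theta^L\shN=0$, which is the semiorthogonality, and the map in (ii) is the unit $A_a\to\Theta\Theta^LA_a$. By (ii), $\Theta^L$ takes this unit to an isomorphism. The triangle identity then shows that the counit $\Theta^L\Theta\to\id$ is an isomorphism on $\Theta^LA_a\simeq B_a$, hence on $\shB$. So $\Theta$ is fully faithful on $\shB$, and $\Theta\shB\subset\shA$ by (ii).

Finally, consider the objects $A$ such that $\Theta^LA\in\shB$ and the cone of $A\to\Theta\Theta^LA$ lies in $\shN$. They form a triangulated subcategory which is closed under direct sums and contains the $A_a$. So it contains $\shA$.
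\end{proof}

\begin{proposition}[Flip]\label{prop:flip}
If $\ell+c=m$, then $\Phi$ is an equivalence from $\Dqc(\shZ_-^c)$ onto $\shW_{\ell,c}$.
\end{proposition}

\begin{proof}
Both sides vanish unless $0\le\ell\le m$. On $\{W\twoheadrightarrow M\to L\subset V\}$, where $M$ and $L$ both have rank $\ell$, consider the maps $\ext{a}L^\vee\to\ext{a}M^\vee$ for $a\in\NN^c$. Over an open subset of the Grassmannian of $W$ on which $M$ is trivial, $r_-$ is the product of that subset with the map $r$ of Lem.~\ref{lem:blowups}. As $c\le n-\ell$, that lemma gives condition (i) of Lem.~\ref{lem:criterion}. In the same way, Lem.~\ref{lem:blowups} for $L^\vee\to M^\vee\subset W^\vee$ and $c=m-\ell$ shows that the map in (ii) is an isomorphism. Here $\shN=0$, and $\shB=\Dqc(\shZ_-^c)$ by Lem.~\ref{lem:generators}.
\end{proof}

\begin{proposition}[Pascal's rule]\label{prop:Pascal}
If $m<\ell+c\le n$, then $\Psi$ is fully faithful on $\shW_{\ell-1,c}$, and
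$$\shW_{\ell,c}=\big\langle\,\Psi\,\shW_{\ell-1,c}\,,\ \T\,\shW_{\ell,c-1}\,\big\rangle.$$
For $\ell\ge1$ and $a\in\NN^c$, the cone of the natural map $\ext{a}L^\vee\to\Psi(\ext{a}L'^\vee)$ lies in $\shN_{\ell,c}$.
\end{proposition}

\begin{proof}
If $\ell<0$ or $c<0$, all three categories vanish. If $\ell=0$, then $c\ge1$ and both sides are spanned by $\sO$. Otherwise we apply Lem.~\ref{lem:criterion} to the maps $\ext{a}L^\vee\to\ext{a}L'^\vee$, $a\in\NN^c$, on $\shF=\{W\to L'\subset L\subset V\}$. In this case $\shN=\shN_{\ell,c}$.

The map $q\colon\shF\to Y_{\ell-1}$ is the $\PP^{n-\ell}$-bundle of lines $N=L/L'\subset V/L'$. So $q_*\sO=\sO$, and $q_*N^t=0$ for $1\le t\le c$. By the sequences
$$0\to\ext{s}L'\to\ext{s}L\to\ext{s-1}L'\otimes N\to0,$$
the quotient $\ext{a}L/\ext{a}L'$ is filtered by pullbacks from $Y_{\ell-1}$ twisted by such $N^t$. This gives (i).

In the notation of Lem.~\ref{lem:hyperplanes}, $\shF\subset P$ is the zero locus of the regular section $W\to N$. By the Koszul resolution, the cone of $\pi_*\ext{a}L'^\vee\to p_*q^*\ext{a}L'^\vee$ is an iterated extension of shifts of the objects $\pi_*(\ext{a}L'^\vee\otimes N^{-t})$ with $1\le t\le m$. Since $m\le\ell+c-1$, Lem.~\ref{lem:hyperplanes} gives (ii), which is also the last assertion.
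\end{proof}

\begin{theorem}\label{thm:local}
In the universal situation the functors $\Phi_w$ of \eqref{eq:words} are fully faithful, and $\Dqc(\shZ_+^d)=\langle\Im\Phi_w\rangle_w$ in lexicographic order.
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:generators}, $\Dqc(\shZ_+^d)=\shW_{n-d,d}$. Apply Prop.~\ref{prop:Pascal} to every component, $\delta$ times in succession. Each round lowers $\ell+c$ by one. We obtain the components $w_1\cdots w_\delta\,\shW_{m-d+i,\,d-i}$ in lexicographic order, where $i$ counts the letters $\T$ in $w$. Conclude by Prop.~\ref{prop:flip}.
\end{proof}

\section{Global situation}\label{sec:global}

\subsection{From local to global}

\begin{lemma}\label{lem:global}
Let $\Theta_1,\dots,\Theta_k$ be functors with target $\D(\shZ_+^d)$. Suppose each is a fixed composite of pullbacks and pushforwards along the maps \eqref{eq:corr} and of tensor products with bundles $\Sym^sQ\otimes\sO(t)$. Suppose that in every universal situation of rank $\delta$ over $\kk$ they are fully faithful and $\Dqc(\shZ_+^d)=\langle\Im\Theta_1,\dots,\Im\Theta_k\rangle$. Then the same holds for every $(X,E)$ of rank $\delta$ over $\kk$ and for each of $\Perf$, $\Db$, $\Dqc$, and the components are $X$-linear and admissible.
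\end{lemma}

\begin{proof}
By \S\ref{sec:adjoints}, the functors $\Theta_u$, $\Theta_u^L$, $\Theta_u^R$ are $X$-linear, commute with base change, and preserve direct sums, $\Perf$ and $\Db$. We claim that on $\Dqc$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item the counit $\Theta_u^L\Theta_u\to\id$ is an isomorphism;
\item $\Theta_u^L\Theta_v=0$ for $u<v$;
\item an object killed by all the $\Theta_u^R$ is zero.
\end{enumerate}
These statements hold in the universal situation and are local on $X$. So we may assume that $E$ is pulled back along an affine map $g\colon X\to H$; write $g$ for its base changes too. As $g_*$ is conservative, pullbacks of perfect complexes span $\Dqc$. This gives (a) and (b). Since $g_*$ commutes with $\Theta_u^R$, (c) follows as well.

Now (a) is full faithfulness and (b) is semiorthogonality. Given $F_k\in\D(\shZ_+^d)$, define
$$F_{u-1}=\cone(\Theta_u\Theta_u^RF_u\to F_u),\qquad u=k,\dots,1.$$
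All these objects lie in $\D(\shZ_+^d)$. By (a) and (b) we have $\Theta_v^RF_u=0$ for $v>u$, so $F_0=0$ by (c). This is the required filtration of $F_k$.
\end{proof}

\begin{theorem}[Quot formula]\label{thm:main}
Let $E$ be a two-term complex of rank $\delta\ge0$ on a quasi-compact, quasi-separated scheme $X$, let $d\ge0$, and let $\D$ be $\Perf$, $\Db$ or $\Dqc$.
\begin{enumerate}[leftmargin=*]
\item The functors $\Phi_w$ of \eqref{eq:words} are fully faithful. In lexicographic order, they give an $X$-linear semiorthogonal decomposition with admissible components
$$\D(\shZ_+^d)=\big\langle\Im\Phi_w\big\rangle_{w\in\{\Psi,\T\}^\delta}.$$
\item If $\T$ occurs $i$ times in $w$, then $\Phi_w\simeq r_{+*}(r_-^*(-)\otimes\mathcal{E}_w)$ for a perfect complex $\mathcal{E}_w$ on $\widehat\shZ^{d,d-i}$.
\item For $0\le i\le\delta$, the functor $r_{+*}r_-^*\colon\D(\shZ_-^{d-i})\to\D(\shZ_+^d)$ is isomorphic to $\Psi^{\delta-i}\Phi$ and is fully faithful.
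\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Thm.~\ref{thm:local} together with Lem.~\ref{lem:global} for $\kk=\ZZ$.

Put $j=\delta-i$. The composite of the correspondences occurring in $\Phi_w$ is the space $\widetilde\shZ$ of chains of quotients $E'\to Q_{d+j}\to\dots\to Q_d$ over $\shZ_-^{d-i}$, where $E'$ has rank $d+j$. Let $h\colon\widetilde\shZ\to\widehat\shZ^{d,d-i}$ remember only $Q_d$. By base change and the projection formula, $\Phi_w$ has kernel $\mathcal{E}_w=h_*\sL_w$, where $\sL_w$ is a tensor product of line bundles $\det Q_s$, one for each letter $\T$. The map $h$ is a tower of the spaces $\dQuot_1(\fib(E'\to Q_s))$ for $d\le s<d+j$. So it is proper and quasi-smooth, which proves (2).

The complexes in this tower have positive ranks $j,\dots,1$, so $h_*\sO=\sO$ by \eqref{eq:proj}. Thus $\Psi^j\Phi\simeq r_{+*}r_-^*$. This functor differs from $\Phi_{\T^i\Psi^j}$ by an autoequivalence, which proves (3).
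\end{proof}

\subsection{Tor-independent conditions and classical Quot schemes}\label{sec:Tor}
Take $E=\sG$ as in the introduction. Then $\mathcal{H}^0(E^\vee[1])=\sK$, and $\mathcal{H}^0E'$ is the classical pullback of $\sG$. So the classical truncations of $\shZ_+^d$, $\shZ_-^e$ and $\widehat\shZ^{d,e}$ are
\begin{equation}\label{eq:classical}
\Quot_{X,d}(\sG),\qquad\Quot_{X,e}(\sK),\qquad\Quot_{X,e}(\sK)\times_X\Quot_{X,d}(\sG).
\end{equation}
The \emph{Tor-independence condition} for $(d,e)$ \cite[Def.~6.3]{J21} asks that, locally on $X$, these three schemes be Tor-independent base changes of their universal counterparts. In other words, the three derived base changes $\shZ_+^d$, $\shZ_-^e$, $\widehat\shZ^{d,e}$ are classical, and so equal \eqref{eq:classical}.

\begin{corollary}\label{cor:classical}
If this condition holds for the pairs $(d,d-i)$ with $0\le i\le\min\{d,\delta\}$, then the theorem stated in the introduction holds.
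\end{corollary}

\begin{proof}
Substitute \eqref{eq:classical} into Thm.~\ref{thm:main}.
\end{proof}

The remaining clauses of \cite[Conj.~A.5]{J21} hold too. Read as lattice paths, the words with $i$ letters $\T$ are the Young diagrams in an $i\times(\delta-i)$ box. The maps $r_\pm$ are proper and perfect with invertible dualizing complexes, so the transforms are strong in the terminology of \cite{J21}.

\subsection{The $\Quot_2$-formula with vector bundle kernels}\label{sec:Quot2}
Let $d=2$ and, as in \cite[Thm.~6.19]{J21}, let $X$ be of characteristic zero. For $e=0,1,2$ put $R_e=r_{+*}r_-^*\colon\D(\shZ_-^e)\to\D(\shZ_+^2)$. Thus $R_0=\pi^*$, where $\pi\colon\shZ_+^2\to X$ is the projection. For $x\ge y$ put $S_{x,y}=\Sym^{x-y}Q\otimes\sO(y)$. Denote the essential images of
$$R_2(-)\otimes\sO(-1),\qquad R_1(-)\otimes\sO(i),\qquad\pi^*(-)\otimes S_{x,y}$$
by $\shA$, $\shB_i$ and $\shC_{x,y}$. The cotangent complex of $\pi$ is $Q^\vee\otimes\fib(E\to Q)$ \cite[\S4]{J22}. So the relative Serre functor of $\Perf(\shZ_+^2)$ is the tensor product with
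$$\omega_\pi=(\det E)^{\otimes2}\otimes\sO(-\delta)[2(\delta-2)].$$

\begin{theorem}[$\Quot_2$-formula]\label{thm:Quot2}
For $0\le i\le\delta-1$ and $1\le y\le x\le\delta-1$, the above functors are fully faithful, and:
\begin{enumerate}[leftmargin=*]
\item $\Hom(\shB_i,\shA)=\Hom(\shC_{x,y},\shA)=0$;
\item $\Hom(\shB_j,\shB_i)=0$ if $i<j<i+\delta$, and $\Hom(\shC_{x,y},\shB_i)=0$ if $i<x$;
\item $\Hom(\shB_i,\shC_{x,y})=0$ if $y\le i$;
\item $\Hom(\shC_{x',y'},\shC_{x,y})=0$ for $1\le y'\le x'\le\delta-1$, unless $x'\le x$ and $y'\le y$.
\end{enumerate}
In any order compatible with these relations, the images form an $X$-linear semiorthogonal decomposition of $\D(\shZ_+^2)$ with admissible components.
\end{theorem}

For example, one may put $\shA$ first and sort the rest by the weights $2i+\frac12$ for $\shB_i$ and $x+y$ for $\shC_{x,y}$. Under the condition of \S\ref{sec:Tor}, and after a twist by any $\sO(k)$, this is \cite[Thm.~6.19]{J21}; the diagram $\alpha$ used there has transpose $(x-1,y-1)$.

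\begin{proof}
By Lem.~\ref{lem:global} we may work in the universal situation over $\QQ$, with $\ell=n-2\ge0$. By Thm.~\ref{thm:main}(3), $R_e$ is fully faithful when $2-e\le\delta$. We use $S_{x,y}^\vee=S_{-y,-x}$ and the Clebsch--Gordan rule
$$S_{x,y}\otimes S_{x',y'}=\bigoplus_{0\le u\le\min\{x-y,\,x'-y'\}}S_{x+x'-u,\ y+y'+u}.$$
For each $s\ge0$ there is an exact Koszul complex
$$0\to\Sym^sQ^\vee\to\Sym^{s-1}Q^\vee\otimes V^\vee\to\dots\to\ext{s}V^\vee\to\ext{s}L^\vee\to0.$$
Hence $\{\ext{t}L^\vee\}_{0\le t\le s}$ and $\{S_{0,-t}\}_{0\le t\le s}$ have the same span. Dually, so do $\{\ext{t}L\}_{0\le t\le s}$ and $\{S_{t,0}\}_{0\le t\le s}$. In particular $\shP_x:=\T^x\shW_{\ell,1}$ is the span of the $S_{x,y}$ with $y\le x$. It contains $\shC_{x,y}$. For $\delta\ge1$ it also contains $\shB_x$, by $R_1=\Psi^{\delta-1}\Phi$ and Props.~\ref{prop:flip} and~\ref{prop:Pascal}.

\medskip\noindent\emph{Semiorthogonal relations.} We claim that
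\begin{equation}\label{eq:vanishing}
R_e^LS_{x,y}=0\qquad\text{if $x$ or $y-1$ lies in }[1,\delta+e-2].
\end{equation}
This says that $r_{-*}S_{x,y}^\vee=0$. Consider the $\PP^1$-bundle over $\widehat\shZ^{2,e}$ of sequences $0\to N\to Q\to Q_1\to0$. Up to shift, $S_{x,y}^\vee$ is the direct image both of $Q_1^{-y}\otimes N^{-x}$ and of $Q_1^{-x-1}\otimes N^{1-y}$. The same space is $\dQuot_1(\fib(E'\to Q_1))$ over $\dQuot_1(E')$, with universal quotient $N$, and this fiber has rank $\delta+e-1$. So \eqref{eq:vanishing} follows from \eqref{eq:proj}.

By \eqref{eq:vanishing}, $\Hom(\shP_x,\shA)=0$ for $0\le x<\delta$, and $\Hom(\shP_x,\shB_i)=0$ for $i<x<i+\delta$. This gives (1) and (2). By relative Serre duality, applied to perfect generators, (3) follows from $\Hom(\shC_{x,y},\shB_{i-\delta})=0$. The latter holds by \eqref{eq:vanishing}, because $1\le y-i+\delta-1\le\delta-1$.

For (4), the summands of $S_{x',y'}\otimes S_{x,y}^\vee$ have distinct first indices, running from $\max\{x'-x,y'-y\}$ to $x'-y\le\delta-2$. If that maximum is positive, $\pi_!=R_0^L$ kills all of them, which is (4). If $(x',y')=(x,y)$, it kills all but $S_{0,0}=\sO$. So $\pi^*(-)\otimes S_{x,y}$ is fully faithful, because $\pi^*$ is.

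\medskip\noindent\emph{Generation.} Let $\shS$ be the span of all the components. We first show that $\shP_i\subset\shS$ for $0\le i<\delta$, that is, $\ext{s}L^\vee(i)\in\shS$ for $0\le s\le\ell=m+\delta-2$.
\begin{itemize}[leftmargin=*]
\item If $s<i$, this bundle lies in the span of the $S_{i,y}$ with $1\le y\le i$.
\item If $s\ge i+m$, it equals $\ext{\ell-s}L(i+1)$, which lies in the span of the $S_{x,i+1}$ with $i+1\le x\le\delta-1$.
\item For $i\le s<i+m$ we use induction on $s$. The scheme $\widehat\shZ^{2,1}\subset Y_\ell\times\PP^{m-1}$ is the zero locus of the regular section $K=\sO_{\PP^{m-1}}(-1)\to L$. So $R_1(K^{-s})$ is an iterated extension of the objects $\ext{t}L^\vee\otimes\mathrm{R}\Gamma(\PP^{m-1},\sO(s-t))[t]$. These vanish for $s<t<s+m$, and $t=s$ contributes one copy of $\ext{s}L^\vee[s]$. After twisting by $\sO(i)$, all other terms are already known to lie in $\shS$.
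\end{itemize}

It remains to see that $\Im R_2$ and $\shP_1,\dots,\shP_\delta$ span $\Dqc(Y_\ell)$, since their twists by $\sO(-1)$ lie in $\shS$. Let $\shM_k\subset\shW_{k,2}$ be the span of the $\ext{a}L^\vee$ with $\max\{a_1,a_2\}>\ell-\delta$. For $\ell-\delta<k\le\ell$ we have $\shN_{k,2}\subset\shM_k$, so $\Psi\shM_{k-1}\subset\shM_k$ by the last assertion of Prop.~\ref{prop:Pascal}. Applying that proposition $\delta$ times, we find that $\Dqc(Y_\ell)$ is spanned by $\Psi^\delta\shW_{\ell-\delta,2}=\Im R_2$ and $\shM_\ell$.

For $\ell-\delta<s\le\ell$, the bundle $\ext{s}L^\vee=\ext{\ell-s}L(1)$ lies in the span of the $S_{x,1}$ with $1\le x\le\delta$. Hence $\shM_\ell$ lies in the span of the $S_{x,1}\otimes S_{0,-t}$ with $1\le x\le\delta$ and $t\ge0$. Every summand of such a product has first index in $[1,\delta]$, and so lies in one of $\shP_1,\dots,\shP_\delta$.
\end{proof}

\end{document}
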